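\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gf}{\varphi}
\newcommand{\gt}{\vartheta}
\newcommand{\gl}{\lambda}
\newcommand{\pp}{\partial}

\begin{document}

\title[Slow volume growth without Floer homology]
{Slow volume growth on cotangent bundles without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
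Frauenfelder and Schlenk proved that every symplectomorphism in the
isotopy class of a non-zero power of a Dehn--Seidel twist has
Lagrangian slow volume growth at least $1$. We derive this, for every
base with periodic geodesic flow, from the Morse inequalities on a
finite-dimensional vector bundle. We also give short proofs of their
two lower bounds for the growth of curves, and remove the hypothesis
on the fundamental group from one of them.
\end{abstract}

\maketitle

\section{Introduction and main results}

A diffeomorphism of zero topological entropy may still stretch
submanifolds at a polynomial rate. On cotangent bundles, symplectic
topology often forces it to do so. Let $B$ be a closed connected
Riemannian manifold of dimension $d\ge1$. We give $T^*B$ the
symplectic form $\omega=d\gl$, $\gl=p\,dq$, and the induced (Sasaki)
metric, and write $\mu$ for the volume of submanifolds. The
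\emph{slow volume growth} of a diffeomorphism $\gf$ in dimension $i$ is
\[
s_i(\gf)=\sup_\sigma\,\liminf_{n\to\infty}
\frac{\log\mu(\gf^n(\sigma))}{\log n},
\]
where $\sigma$ runs over the embedded $i$-cubes. Admitting only
Lagrangian cubes gives the number $l(\gf)\le s_d(\gf)$. Let
$\Symp^c(T^*B)$ be the group of compactly supported symplectomorphisms
and $\Symp_0^c(T^*B)$ its identity component.

Call $B$ a \emph{$P$-manifold} if all its unit speed geodesics are
$1$-periodic. Suitably scaled, the compact rank one symmetric spaces
are examples. Take a smooth function $f$ on $[0,\infty)$ with $f=0$
near $0$ and $f'=1$ on $[1,\infty)$, and let $\gt^t$ be the Hamiltonian
flow of $f(|p|)$. Over a $P$-manifold, the \emph{twist} $\gt=\gt^1$ has
compact support. Our main purpose is a simple proof of the following
theorem.

\begin{thmA}
Let $B$ be a $P$-manifold. If $\gf$ lies in the component of $\gt^m$ in
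$\Symp^c(T^*B)$ for an integer $m\ne0$, then $s_d(\gf)\ge l(\gf)\ge1$.
\end{thmA}

Over the round sphere, the generalized Dehn twist $\tau$ is a compactly
supported square root of $\gt$.

\begin{corA}
The same conclusion holds on the component of $\tau^m$ in
$\Symp^c(T^*S^d)$ for every $m\neq0$.
\end{corA}

These statements contain Theorem~3 and Corollary~3 of Frauenfelder and
Schlenk \cite{FS1}, and the extension to further $P$-manifolds in
\cite[Section~5]{FS1}; see also \cite{FS2}. The proof there computes a
Lagrangian Floer homology from the indices of geodesics, and needs an
equivariant transversality theorem for $\mathbb{C}P^n$ and $\RR P^2$.
The same authors later covered all $P$-manifolds \cite{FS3}, using the
isotopy invariance of Floer homology, the Abbondandolo--Schwarz
isomorphism \cite{AS}, and theorems of Gromov and Serre on loop spaces.
Kim, Kwon and Lee \cite{KKL} treat fibered twists by wrapped Floer
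homology.

The proof in Section~\ref{s:A} involves no Floer homology, no
invariance theorem and no index computation, and it quotes no theorem
of symplectic topology. It relies on the Morse inequalities in finite
dimensions and on two textbook facts about rational homotopy groups.

The other two theorems of \cite{FS1} concern curves. They also have
short proofs, which are not needed for Theorem~A.

\begin{thmB}
If $\gf\in\Symp^c_0(T^*B)$ and $\gf\ne\id$, then $s_1(\gf)\ge1$.
\end{thmB}

\begin{thmC}
Let $\gf$ be the time-$1$ map of
$H=\frac12|p-A(t,q)|^2+V(t,q)$, where $A$ and $V$ are $1$-periodic
in $t$. Then $s_1(\gf)\ge\frac12$. If $H$ is independent of $t$ outside
a compact subset of $T^*B$, then $s_1(\gf)\ge1$.
\end{thmC}

Theorem~B is \cite[Theorem~1]{FS1}; we do not treat its extension to
other exact symplectic manifolds. Theorem~C is \cite[Theorem~2]{FS1}
without the assumption that $\pi_1(B)$ is finite or has infinitely many
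conjugacy classes.

Our tools have a long history. Discretizing the Hamiltonian action is
Chaperon's idea \cite{C}, carried to cotangent bundles in \cite{LS,G}.
The closest precedents for our function are the finite-dimensional
models of Viterbo \cite{V2} and Kragh \cite{K} for closed orbits. They
identify a Conley index with a Thom space over short broken geodesics.
We need only a lower bound, which we read off from two inclusions.
Linking arguments over loop spaces appear already in \cite{HV}. The
passage from intersections with fibres to volume is taken from
\cite{FS1}, the use of the based loop space from \cite{FS3}, and the
passage from action differences to length from Polterovich \cite{Po}.

\section{Outline of the proofs}\label{s:outline}

For Theorem~A we show that $\gf^n(T_x^*B)$ meets almost every fibre
$T_y^*B$ in at least $cn$ points. Say $m>0$, and split $\gf^n$ into $N$
small steps. The intersection points become the critical points of a
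discrete version
\[
F=\sum_j\bigl(\langle p_j,v_j\rangle-h_j(q_j,p_j)\bigr)
\]
of $\int p\,dq-H\,dt$. Here the $q_j$ are the vertices and the $v_j$
the edges of a geodesic polygon from $x$ to $y$. The isotopy class of
$\gf$ gives $h_j=\eps|p|+O(1)$ with $N\eps=mn$. So $F$ is bounded on
$\{p=0\}$, while over polygons with edges of length at most $\eps/2$ it
tends to $-\infty$ as $|p|\to\infty$. Every homology class of the path
space carried by such polygons therefore contributes to the Morse
inequalities, and the number of independent classes grows at least
linearly in $n$.

For Theorems~B and~C, let $S$ be an \emph{action function} of $\gf$,
that is, $\gf^*\gl-\gl=dS$. Put $S^{(n)}=\sum_{k<n}S\circ\gf^k$. For an
arc $\sigma$ from $z'$ to $z$,
\begin{equation}\label{e:arc}
S^{(n)}(z)-S^{(n)}(z')=\int_{\gf^n\sigma}\gl-\int_\sigma\gl .
\end{equation}
It thus suffices to find two orbits of different mean action. They need
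not be periodic, and the ergodic theorem will provide them.

We use the following conventions. The metric identifies $T^*B$ with
$TB$, the projection to $B$ is $\pi$, and $T_r^*B=\{|p|\le r\}$. Note
that $|\gl|=|p|$, and that $\pi$ and $|p|$ are $1$-Lipschitz.
Hamiltonian vector fields satisfy $\iota_{X_H}\omega=-dH$. The flow
$g^t$ of $|p|$ on $\{p\ne0\}$ is the unit speed geodesic flow, and it
preserves $\gl$. Homology has rational coefficients. If a
symplectomorphism $\gf$ preserves $\gl$ on $\{|p|\ge r\}$, then the
closed form $\gf^*\gl-\gl$ is exact, because every loop is freely
homotopic to a loop in this set. So $\gf$ has an action function,
locally constant on $\{|p|\ge r\}$.

\section{Proof of Theorem A}\label{s:A}

Say that $\Phi$ has \emph{slope} $T>0$ if there are $r>0$ and an
isotopy of symplectomorphisms $\Phi_t$ from $\Phi_0=\id$ to
$\Phi_1=\Phi$ with $\Phi_t=g^{tT}$ on $\{|p|\ge r\}$. Fix $x\in B$.
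Let $\Omega$ be the space of continuous loops $[0,1]\to B$ based
at $x$, let $\Omega^L$ be the subspace of $L$-Lipschitz loops, and set
\[
\beta(L)=\operatorname{rank}\bigl(H_*(\Omega^L)\to H_*(\Omega)\bigr).
\]
The main step, which is valid for every $B$, is

\begin{proposition}\label{p:count}
Let $\Phi$ have slope $T\ge4\diam B$. Suppose that no geodesic of
length $T$ joins $x$ to $y$, and that $\Phi(T_x^*B)$ is transverse to
$T_y^*B$. Then
\[
\#\bigl(\Phi(T_x^*B)\cap T_y^*B\bigr)\ge\beta(T/4).
\]
\end{proposition}

\subsection{Generating functions for small steps}

Fix $\rho>0$ smaller than the injectivity radius. On
\[
W=\{(q,p,q')\in T^*B\times B\mid\dist(q,q')<\rho\}
\]
put $v=v(q,q')=\exp_q^{-1}q'$. For $0\le j<N$ let
$\chi_j=\Phi_{(j+1)/N}\Phi_{j/N}^{-1}$, with action function $S_j$.
Then $\chi_j=g^\eps$ on $\{|p|\ge r\}$, where $\eps=T/N$. Take $N$ so
large that $\eps\le\rho/2$ and each $\chi_j$ moves base points by at
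most $\rho/2$. Writing $\chi_j(q,a)=(q',a')$, define
\[
\iota_j\colon T^*B\to W,\qquad
\iota_j(q,a)=(q,p,q'),\qquad p=a'\circ d_v\exp_q .
\]
For $|a|\ge r$ we have $v=\eps a/|a|$, and $p=a$ by the Gauss lemma. On
$T_r^*B$ the map $(q,a)\mapsto(q,p)$ tends to the identity in $C^1$ as
$N\to\infty$, uniformly in $j$. We enlarge $N$ so that it is a
diffeomorphism of $T^*B$. The image $\Gamma_j$ of $\iota_j$ is then a
graph over the variables $(q,p)$. Hence there is a unique smooth
function $h_j$ on $T^*B$ such that
\[
G_j(q,p,q')=\langle p,v(q,q')\rangle-h_j(q,p)
\quad\text{satisfies}\quad G_j\circ\iota_j=S_j .
\]

\begin{lemma}\label{l:step}
\begin{itemize}
\item[(i)] At $\iota_j(q,a)$ we have $dG_j=a'\,dq'-a\,dq$ on the whole
tangent space of $W$.
\item[(ii)] $\pp_pG_j=v-\pp_ph_j$ vanishes exactly on $\Gamma_j$, and
transversally. Moreover, $|\pp_ph_j|\le\rho/2$.
\item[(iii)] $h_j-\eps|p|$ is locally constant on $\{|p|\ge r\}$, and
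hence bounded on $T^*B$.
\end{itemize}
\end{lemma}

\begin{proof}
The two sides of (i) agree on the tangent space of $\Gamma_j$, since
$dS_j=\chi_j^*\gl-\gl$. They agree in the $q'$-directions by the
definition of $p$. These subspaces span, because $\Gamma_j$ is a graph.
By (i), $\pp_ph_j=v$ on $\Gamma_j$. This gives (ii), as
$q'\mapsto v(q,q')$ is an open embedding. Finally, on the part of
$\Gamma_j$ with $|p|\ge r$ we have $\langle p,v\rangle=\eps|p|$, so
$h_j=\eps|p|-S_j$ there.
\end{proof}

\subsection{The discrete action functional}

Consider the manifold of polygons
\[
Y=\{(q_0,\dots,q_N)\mid q_0=x,\ q_N=y,\ \dist(q_j,q_{j+1})<\rho\},
\]
and let $E\to Y$ be the vector bundle with fibre
$\bigoplus_{j<N}T^*_{q_j}B$. With $v_j=v(q_j,q_{j+1})$, define
$F\colon E\to\RR$ by
\[
F=\sum_{j<N}G_j(q_j,p_j,q_{j+1})
 =\sum_{j<N}\bigl(\langle p_j,v_j\rangle-h_j(q_j,p_j)\bigr).
\]

\begin{lemma}\label{l:crit}
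The critical points of $F$ are in bijection with
$\Phi(T_x^*B)\cap T_y^*B$, and they are non-degenerate.
\end{lemma}

\begin{proof}
We work in canonical coordinates and use Lemma~\ref{l:step}. The
equation $\pp_{p_j}F=0$ says that $(q_j,p_j,q_{j+1})=\iota_j(z_j)$ for
some $z_j\in T^*_{q_j}B$. If this holds for all $j$, then
$\chi_{j-1}(z_{j-1})$ and $z_j$ lie in the same fibre, and
\[
\pp_{q_j}F=\pp_{q'}G_{j-1}+\pp_qG_j=\chi_{j-1}(z_{j-1})-z_j,
\qquad 0<j<N.
\]
So critical points are the orbits $z_{j+1}=\chi_j(z_j)$ with
$z_0\in T_x^*B$ and $\Phi(z_0)\in T_y^*B$.

A vector in the kernel of the Hessian solves the linearized equations.
By the transversality in Lemma~\ref{l:step}(ii), its component
$(\delta q_j,\delta p_j,\delta q_{j+1})$ equals $d\iota_j(\zeta_j)$ for
a tangent vector $\zeta_j$ at $z_j$. The vectors
$d\chi_{j-1}(\zeta_{j-1})$ and $\zeta_j$ have the same base component
$\delta q_j$. By the linearization of $\pp_{q_j}F=0$ they also have the
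same fibre component. Thus $\zeta_0$ is tangent to $T_x^*B$ and
$d\Phi(\zeta_0)$ is tangent to $T_y^*B$. By hypothesis $\zeta_0=0$, and
so all $\zeta_j$ vanish.
\end{proof}

Choose a complete Riemannian metric on $Y$. Together with the
Levi-Civita connection and the fibre metric of $T^*B$, it defines a
complete metric on $E$.

\begin{lemma}\label{l:PS}
Every sequence in $E$ along which $\|dF\|\to0$ has a convergent
subsequence.
\end{lemma}

\begin{proof}
Since $v_j-\pp_ph_j\to0$, eventually $|v_j|\le3\rho/4$. We may
therefore assume that the polygons converge in $Y$. It remains to
exclude that $R=\max_j|p_j|\to\infty$. In that case we may assume that
$p_j/R\to P_j$, where not all $P_j$ vanish. The horizontal derivatives
of $h_j$ are bounded, by Lemma~\ref{l:step}(iii). Dividing the
horizontal derivative of $F$ in $q_j$ by $R$, we get in the limit
\begin{equation}\label{e:limit}
P_{j-1}\circ\pp_{q'}v(q_{j-1},q_j)+P_j\circ\nabla_qv(q_j,q_{j+1})=0,
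\qquad 0<j<N.
\end{equation}
If $P_j\ne0$, then $|p_j|\to\infty$, and so $v_j=\eps P_j/|P_j|$ in the
limit. Hence $(q_j,sP_j,q_{j+1})=\iota_j(q_j,sP_j)$ for large $s$, and
Lemma~\ref{l:step}(i) at this point gives
\[
P_j\circ\nabla_qv(q_j,q_{j+1})=-P_j,\qquad
P_j\circ\pp_{q'}v(q_j,q_{j+1})=g^\eps(P_j).
\]
So \eqref{e:limit} shows that $P_{j-1}\ne0$ if and only if $P_j\ne0$,
and that $P_j=g^\eps(P_{j-1})$ in this case. Thus no $P_j$ vanishes,
and the limit polygon is a geodesic of length $N\eps=T$ from $x$
to $y$. This was excluded.
\end{proof}

Write $F^b=\{F\le b\}$. We use the Morse inequalities in the following
form \cite{Pa}. Let $F$ be a smooth function on a complete Riemannian
manifold with the property in Lemma~\ref{l:PS}. If $\pm b$ are regular
values and the critical points in $F^{-1}[-b,b]$ are non-degenerate,
then their number is at least $\dim H_*(F^b,F^{-b})$.

\subsection{Proof of Proposition \ref{p:count}}

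Parallel transport along the polygons to $y$ identifies $E$ with
$Y\times\RR^k$, where $k=Nd$. Let $Y_0\subset Y$ consist of the
polygons with $|v_j|\le\eps/2$ for all $j$. By
Lemma~\ref{l:step}(iii) there is $C>0$ with
\[
F\ge-C\ \text{ on }Y\times\{0\},\qquad
F\le C-\frac\eps2\sum_j|p_j|\ \text{ on }Y_0\times\RR^k .
\]
Take $b>C$ such that $\pm b$ are regular values. For a large ball
$D\subset\RR^k$ around $0$ we then have
\begin{equation}\label{e:link}
Y_0\times(\RR^k,\RR^k\setminus D)\ \subset\ (F^b,F^{-b})\ \subset\
Y\times(\RR^k,\RR^k\setminus\{0\}).
\end{equation}
By the K\"unneth formula, the composite inclusion induces the map
$H_*(Y_0)\to H_*(Y)$ with degrees shifted by $k$. Lemma~\ref{l:crit}
and the Morse inequalities now give
\[
\#\bigl(\Phi(T_x^*B)\cap T_y^*B\bigr)\ \ge\ \dim H_*(F^b,F^{-b})\ \ge\
\operatorname{rank}\bigl(H_*(Y_0)\to H_*(Y)\bigr).
\]

Let $\Omega_{xy}$ be the space of continuous paths from $x$ to $y$.
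Appending a fixed minimal geodesic is a homotopy equivalence
$e\colon\Omega\to\Omega_{xy}$. As $\diam B\le T/4$, it takes
$\Omega^{T/4}$ to $T/2$-Lipschitz paths. Evaluating these at the times
$j/N$, and then joining the vertices by short geodesics, gives maps
\[
\Omega^{T/4}\to Y_0\subset Y\to\Omega_{xy}.
\]
At each time the resulting path is within $\eps<\rho$ of the original
one, so the composite is homotopic to $e|_{\Omega^{T/4}}$. It thus has
rank $\beta(T/4)$ in homology, and the proposition follows. \qed

\subsection{Growth of the loop space}

The next fact is classical. We include a proof.

\begin{lemma}\label{l:growth}
There is $\ell>0$ such that $\beta(L)\ge L/\ell$ for all $L>0$.
\end{lemma}

\begin{proof}
As $\beta$ is monotone, it suffices to find $\ell$ with
$\beta(s\ell)\ge s+1$ for all integers $s\ge0$. If $\pi_1(B)$ is
infinite, represent a finite symmetric generating set by
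$\ell$-Lipschitz loops. The words of length at most $s$ then reach at
least $s+1$ components of $\Omega$.

If $\pi_1(B)$ is finite, the universal cover $\widetilde B$ is closed,
and $\Omega\widetilde B$ is the identity component of $\Omega$. We use
two facts from \cite[\S\S15, 16]{FHT}. The generators of the minimal
model of $\widetilde B$ are dual to $\pi_*(\widetilde B)\otimes\QQ$,
and the Hurewicz map
$\pi_*(\Omega\widetilde B)\otimes\QQ\to H_*(\Omega\widetilde B)$ is
injective (Cartan--Serre). Some generator has odd degree $2i+1\ge3$.
Otherwise the differential would vanish and $H^*(\widetilde B)$ would
be a polynomial algebra, whereas $1<\dim H^*(\widetilde B)<\infty$.
Hence there are a based map $u\colon S^{2i}\to\Omega$ and a class
$w\in H^{2i}(\Omega)$ with $u^*w\ne0$. After smoothing, $u$ takes
values in some $\Omega^\ell$.

Concatenation gives $u_s\colon(S^{2i})^s\to\Omega^{s\ell}$, which is
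homotopic to $u$ on each factor. So $u_s^*w=w_1+\dots+w_s$, where $w_j$
is the class $u^*w$ on the $j$th factor, and
\[
u_s^*(w^s)=s!\,w_1\cdots w_s\ne0 .
\]
The classes $1,w,\dots,w^s$ therefore remain linearly independent on
$\Omega^{s\ell}$.
\end{proof}

\subsection{End of the proof}

Let $\gf$ be as in Theorem~A. The anti-symplectic isometry
$(q,p)\mapsto(q,-p)$ preserves the fibres and conjugates $\gt$ to
$\gt^{-1}$, so we may assume $m>0$. Choose a symplectic isotopy
$\psi_t$ from $\id$ to $\gf\gt^{-m}$, supported in $T_r^*B$ with
$r\ge1$. The isotopy $(\psi_t\gt^{mt})^n$ shows that $\gf^n$ has
slope $mn$.

Put $D_x=T_x^*B\cap T_r^*B$, and let $mn\ge4\diam B$. By Sard's
theorem, almost every $y$ is a regular value of
$\pi\circ\gf^n|_{T_x^*B}$ and lies outside $\exp_x\{|v|=mn\}$. For such
$y$, Proposition~\ref{p:count} applies to $\gf^n$. All the intersection
points lie in $\gf^n(D_x)$, since $\gf^n=g^{mn}$ outside $T_r^*B$. As
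$\pi$ is $1$-Lipschitz, the area formula and Lemma~\ref{l:growth} yield
\begin{equation}\label{e:volume}
\mu(\gf^n(D_x))\ \ge\ \int_B\#\bigl(\gf^n(D_x)\cap T_y^*B\bigr)\,dy
\ \ge\ \frac{\mu(B)}{4\ell}\,|m|\,n .
\end{equation}
A cube in $T_x^*B$ containing $D_x$ is Lagrangian, and so
$l(\gf)\ge1$. \qed

\subsection{Proof of Corollary A}

The map $\gf^2$ lies in the component of $\gt^m$. By \eqref{e:volume},
$\mu(\gf^{2n}(D_x))$ grows at least linearly. So does
$\mu(\gf^{2n-1}(D_x))\ge(\max\|d\gf\|)^{-d}\,\mu(\gf^{2n}(D_x))$. \qed

\begin{remark}
The bound \eqref{e:volume} depends on $\gf$ only through $m$, so it
passes to $C^1$-limits with a common compact support. By Zehnder's
theorem \cite{Z}, $C^1$-symplectomorphisms are such limits of smooth
ones. Theorem~A and Corollary~A thus extend to $C^1$-maps, as in
\cite[Section~6]{FS1}.
\end{remark}

\section{Proof of Theorem B}

\subsection{Mean action and the Hofer norm}

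In this subsection $\gf$ is generated by a compactly supported
Hamiltonian, and $S$ is its compactly supported action function. For
any such Hamiltonian $H$, the value $S(z)$ is the integral of
$\gl-H\,dt$ along the orbit of $z$. Let $\|\gf\|$ be the infimum of
$\int_0^1\max|H_t|\,dt$ over these $H$. The following lemma applies the
familiar rescaling by a Liouville flow to an averaged Liouville form.

\begin{lemma}\label{l:mean}
$\max|S^{(n)}|\ge n\|\gf\|$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The primitive $\gl'=\frac1n\sum_{k<n}(\gf^k)^*\gl$ of $\omega$
satisfies $\gf^*\gl'-\gl'=dS'$ with $S'=S^{(n)}/n$. Define $X$ by
$\iota_X\omega=\gl'$. Outside a compact set $X=p\,\pp_p$, so $X$ has a
complete flow $\psi_t$, and $\psi_t^*\gl'=e^t\gl'$. The maps
$\gf_t=\psi_{-t}\gf\psi_t$ satisfy
\[
\gf_t^*\gl'-\gl'=d(e^{-t}S'\circ\psi_t).
\]
The path $\gf_t$ is generated by the vector field $(\gf_t)_*X-X$, whose
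contraction with $\omega$ is $(\gf_t)_*\gl'-\gl'$. Its Hamiltonian is
therefore $e^{-t}S'\circ\psi_t\circ\gf_t^{-1}$, and so
$\|\gf\|\le\|\gf_t\|+\max|S'|$ for all $t\ge0$. If $H$ generates $\gf$,
then $e^{-t}H\circ\psi_t$ generates $\gf_t$. Hence $\|\gf_t\|\to0$ as
$t\to\infty$.
\end{proof}

Next we need the non-degeneracy of Hofer's norm, which is known for all
symplectic manifolds \cite{LM}. On $T^*B$ it follows from
\eqref{e:link} by an argument in the spirit of \cite{V1}.

\begin{lemma}\label{l:hofer}
If $\|\gf\|=0$, then $\gf=\id$.
\end{lemma}

\begin{proof}
Fix $y\in B$ and $\delta>0$. Let $H$ generate $\gf$, with support in
$T_r^*B$ and $\int\max|H_t|\,dt<\delta$. Put $\widehat H=H+f(|p|)$,
where $f\ge0$ vanishes on $[0,r]$ and $f'=1$ on $[r+1,\infty)$. Its
flow has slope $1$. Construct $F$ from this flow, taking for $S_j$ the
integral of $\gl-\widehat H\,dt$, but let $q_0$ vary freely in $B$. The
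new equation $\pp_{q_0}F=0$ says that $z_0$ lies in the zero section,
which we denote by $B$. The critical value is $\sum S_j(z_j)=S(z_0)$.
Lemma~\ref{l:PS} now holds for every $y$: its proof shows that
$P_0\neq0$, while the new equation gives $P_0=0$.

On $T^*_{r+1}B$, Taylor expansion gives $p=a+O(N^{-1})$ and
\[
v=\tfrac1N\pp_p\widehat H_{j/N}+O(N^{-2}),\qquad
S_j=\tfrac1N\bigl(\langle a,\pp_p\widehat H_{j/N}\rangle
-\widehat H_{j/N}\bigr)+O(N^{-2}).
\]
Thus $h_j=\frac1N\widehat H_{j/N}+O(N^{-2})$ there, while
$h_j=\frac1Nf(|p|)$ elsewhere. For large $N$ it follows that
$F>-\delta$ on $\{p=0\}$, and that over the constant polygon at $y$ the
function $F$ is less than $\delta$ and tends to $-\infty$. So
\eqref{e:link} holds with $b=\delta$ and $Y_0$ a point. Hence
$H_*(F^\delta,F^{-\delta})\neq0$, and $F$ has a critical value in
$[-\delta,\delta]$. Letting $\delta\to0$, we find $z\in B$ with
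$\pi\gf(z)=y$ and $S(z)=0$.

The regular zeros of $S|_B$ form a hypersurface, whose image under
$\pi\gf$ has measure zero. So for almost every $y$, the point $z$ is
critical for $S|_B$ and regular for $\pi\gf|_B$. Since
$d_z(S|_B)=\gf(z)\circ d_z(\pi\gf|_B)$, the covector $\gf(z)$ vanishes.
The closed set $\gf(B)$ therefore contains $B$. Conjugation by
$(q,p)\mapsto(q,p+du(q))$ preserves $\|\cdot\|$, so $\gf^{-1}$ maps the
graph of every exact form $du$ into itself. The intersection of all
these graphs through a given point is that point. Thus $\gf=\id$.
\end{proof}

\subsection{End of the proof}

Let $\gf\ne\id$ in $\Symp_0^c(T^*B)$ be supported in $T_r^*B$, with
action function $S$. We claim that there are $z,z'$ for which
$(S^{(n)}(z)-S^{(n)}(z'))/n$ has a non-zero limit.

If $S$ takes two values outside $T_r^*B$, two fixed points will do.
Otherwise we can choose $S$ with compact support. Then $\gf$ has zero
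flux and is Hamiltonian \cite[Chapter~10]{MS}. By Lemmas~\ref{l:mean}
and~\ref{l:hofer} there are $z_n\in T_r^*B$ with
$|S^{(n)}(z_n)|/n\ge\|\gf\|>0$. A weak limit point of the measures
$\frac1n\sum_{k<n}\delta_{\gf^k(z_n)}$ is an invariant probability
measure for which $S$ has non-zero integral. Birkhoff's theorem gives
$z$ with $\lim S^{(n)}(z)/n\ne0$, and we take $z'\notin T_r^*B$.

Join $z'$ to $z$ by an embedded arc $\sigma$. Its iterates stay in
$\sigma\cup T_r^*B$, where $\gl$ is bounded. By \eqref{e:arc}, their
lengths grow at least linearly. \qed

\section{Proof of Theorem C}

The flow of $H$ is complete. An action function $S$ of $\gf$ is
obtained by integrating
\[
\gl(X_H)-H=\tfrac12|p|^2-\tfrac12|A|^2-V
\]
along orbits over $[0,1]$. The points whose orbit meets a given
$T_R^*B$ during this time form a compact set. Hence $S\to+\infty$ at
infinity. Minimizing the Lagrangian action
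$\int_0^1\bigl(\frac12|\dot q|^2+\langle A,\dot q\rangle-V\bigr)dt$
over closed loops gives a fixed point $z'$ of $\gf$. Choose $M$ with
$\frac12(M+\min S)>S(z')+1$.

The map $\gf$ preserves the Liouville measure, and $K=\{S\le M\}$ is
compact. By Birkhoff's theorem for $\sigma$-finite measures, the
frequency of visits to $K$ exists almost everywhere and is integrable.
As $T^*B$ has infinite measure, some point $z$ visits $K$ with
frequency less than $\frac12$. Then $S^{(n)}(z)-S^{(n)}(z')\ge n$ for
large $n$.

Join $z'$ to $z$ by an embedded arc $\sigma$, and let $L_n$ be the
length of $\gf^n\sigma$. This arc starts at $z'$, so
$|\gl|\le|z'|+L_n$ on it. By \eqref{e:arc},
\[
L_n\,(|z'|+L_n)\ge n+\int_\sigma\gl
\]
for large $n$, whence $s_1(\gf)\ge\frac12$. If $H$ is independent of
$t$ outside a compact set, then a high sublevel set of $H$ is compact,
invariant and contains $\sigma$. Since $\gl$ is bounded on it,
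\eqref{e:arc} gives $s_1(\gf)\ge1$. \qed

\end{document}
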